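\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\vir}{\mathrm{vir}}
\def\corr#1{\left\langle #1 \right\rangle}

\begin{document}

\title[A Short Proof of Reconstruction and Convergence]
{A Short Proof of Reconstruction and Convergence in Quantum $K$-Theory}
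\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iritani, Milanov and Tonita on the
reconstruction and convergence of big quantum $K$-theory from the small
$q$-shift operators. The Lax equation implies one differential inequality for a
scalar series in two variables, and the implicit function theorem provides a
majorant for that series. This replaces the abstract Cauchy--Kowalevski theorem.
It also gives convergence without the assumption that line bundles generate the
$K$-ring.
\end{abstract}

\maketitle

\section{Introduction}

The $K$-theoretic Gromov--Witten (GW) invariants of a smooth projective variety
$X$, due to Givental and Lee \cite{Givental,Lee}, are Euler characteristics of
sheaves on moduli spaces of stable maps. In genus zero they deform the tensor
product on $K(X)$ to the quantum product $\bullet$. Its structure constants are
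formal power series in Novikov variables $Q_1,\dots,Q_r$ and in the coordinates
of a point $t=\sum_\alpha t^\alpha\Phi_\alpha$ of $K(X)$. One would like to know
when these series are determined by data at $t=0$, and when they converge.

Iritani, Milanov and Tonita \cite{IMT} addressed both questions by means of the
difference module structure found in \cite{Givental-Lee,Givental-Tonita}. Let
$\sigma_i$ be the substitution $Q_i\mapsto qQ_i$ and put
$\Omega_\alpha=(\Phi_\alpha\bullet)$. There are \emph{$q$-shift operators}
$\cA_i=A_i\sigma_i$, with $A_i\in\End(K(X))\otimes\Q[q][\![Q,t]\!]$, which obey
the Lax equation
\begin{equation}\label{eq:Lax}
(1-q)\,\partial_\alpha A_i=A_i\,\sigma_i(\Omega_\alpha)-\Omega_\alpha A_i,
\qquad \partial_\alpha=\partial/\partial t^\alpha .
\end{equation}
Write $A_{i,\com}=A_i|_{q=1}$ and $a_i=A_{i,\com}|_{t=0}$, and let $\Q(\!(Q)\!)$
be the fraction field of $\Q[\![Q]\!]$. We call $K(X)$ \emph{cyclic} if some
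vector generates $K(X)\otimes\Q(\!(Q)\!)$ under $a_1,\dots,a_r$. This is the case
when line bundles generate the ring $K(X)$. The main result of \cite{IMT}
(Theorems 1.1 and 1.3 there) is the following.

\begin{theorem}[Theorems \ref{thm:reconstruction} and \ref{thm:convergence}]
\label{thm:main}
Assume that $K(X)$ is cyclic.
\begin{enumerate}
\item The $\Omega_\alpha$ are rational functions of the entries of the
$A_{i,\com}$, and these functions depend only on $a_1,\dots,a_r$. The small
operators $\cA_i|_{t=0}$ determine the $\cA_i$, the quantum product, the metric,
the genus-zero potential and the fundamental solutions.
\item If line bundles generate $K(X)$ and the $\cA_i|_{t=0}$ converge, then all
the series reconstructed in \textup{(1)} converge.
\end{enumerate}
\end{theorem}

Part (1) is a brief formal recursion. We include its proof, which follows
\cite{IMT}. Most of the work lies in part (2), and this is where our proof is
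new. In \cite[\S\S5.2--5.3]{IMT}, equation \eqref{eq:Lax} is rewritten in terms
of two divided difference operators. These are estimated on a scale of Banach
spaces of holomorphic functions, and Nishida's abstract Cauchy--Kowalevski
theorem \cite{Nishida} is applied to one variable $t^\alpha$ after another.

We use the fact that the coefficient of $Q^d$ in $A_i$ is a polynomial in $q$ of
degree at most $|d|=d_1+\dots+d_r$. Measure a polynomial by the sum of the
absolute values of its coefficients. Then $\sigma_i$ preserves norms, and
division by $1-q$ costs at most a factor $|d|+1$. Now replace every $Q_j$ by $x$,
every $t^\alpha$ by $y$, and every coefficient by its norm. The whole system
\eqref{eq:Lax} becomes one coefficientwise inequality
\[
\partial_y u\ll\partial_x\bigl(x\,\phi(u)\bigr)
\]
for a scalar series $u(x,y)$, where $\phi$ is convergent. A short induction gives
$u\ll f(x+y)$, where $f(s)=u(s,0)+s\,\phi(f(s))$, and $f$ converges by the
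implicit function theorem. With different weights on the variables, the same
argument proves more.

\begin{theorem}[Theorem \ref{thm:convergence}]\label{thm:cyclic}
Theorem \ref{thm:main}\,\textup{(2)} holds whenever $K(X)$ is cyclic, whether or
not line bundles generate it.
\end{theorem}

The remaining general result of \cite{IMT} (Theorem 1.2 there) says that
generating functions of fixed degree are polynomials in $t$ and $e^t$. It is
independent of Theorem \ref{thm:main}. In \S\ref{sec:polynomiality} we give it a
short proof as well, without twisted cohomological GW theory or sums over trees.

When line bundles generate $K(X)$, formal reconstruction was first obtained by
Lee and Pandharipande \cite{Lee-Pandharipande}. Givental \cite{Givental:explicit}
later gave an explicit formula, again for formal series. In cohomology, the
analogue of the recursion in part (1) appears in Hertling--Manin
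\cite{Hertling-Manin}, and Iritani \cite[Proposition 5.8]{Iritani} proved the
analogue of part (2) by a direct estimate. Li, Liu, Yu and Zhang \cite{LLYZ}
applied that estimate to flag varieties. Milanov \cite{Milanov} and Iritani
\cite{Iritani:localization} proved convergence of the quantum cohomology of GKM
manifolds by localization. In $K$-theory we know of no earlier proof of part (2)
other than that of \cite{IMT}. The method of majorants is Cauchy's, and majorants
depending on a sum of the variables are classical; see for instance
\cite{Garding}. Our contribution is the reduction of \eqref{eq:Lax} to this
method.

\section{Quantum $K$-Theory and the Lax Equation}

\subsection{Notation}
We keep the setting of \cite{IMT}:
\begin{center}
\begin{tabular}{ll}
$K(X)$ & the topological $K$-group $K^0(X;\Q)$;\\
$g$ & the pairing $g(E,F)=\chi(E\otimes F)$;\\
$\Phi_0=1,\Phi_1,\dots,\Phi_N$ & a basis of $K(X)$, with dual coordinates
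$t^0,\dots,t^N$;\\
$P_1,\dots,P_r$ & line bundles whose first Chern classes are nef\\
& and form a basis of $H^2(X;\Z)/\text{torsion}$;\\
$Q^d=\prod_iQ_i^{d_i}$ & for a curve class $d$, where $d_i=\corr{c_1(P_i),d}$.
\end{tabular}
\end{center}
Endomorphisms of $K(X)$ are written as matrices in the basis $\{\Phi_\alpha\}$,
and a class in $K(X)$ acts by tensor product. Each $P_i$ is unipotent. When we
expand a series in monomials $Q^dt^m$, the exponents $d$ and $m$ are
multi-indices of non-negative integers, and $|d|$, $|m|$ are the sums of their
entries.

\subsection{Quantum product and fundamental solutions}
Let $X_{0,n,d}$ be the stack of $n$-pointed genus-zero stable maps of degree $d$,
with cotangent line bundles $L_j$ and virtual structure sheaf $\cO^{\vir}$. The
GW invariants and the potential are
\[
\corr{E_1L^{k_1},\dots,E_nL^{k_n}}_{0,n,d}
=\chi\Bigl(X_{0,n,d},\cO^{\vir}\otimes\prod_jL_j^{k_j}\ev_j^*E_j\Bigr),
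\qquad
\cF=\sum_{d,n}\frac{Q^d}{n!}\corr{t,\dots,t}_{0,n,d},
\]
where unstable terms are omitted. The metric $G$, the product $\bullet$ and the
fundamental solutions $T$, $S$ are defined by
\begin{gather}
G(\Phi_\alpha,\Phi_\beta)=g(\Phi_\alpha,\Phi_\beta)
+\partial_\alpha\partial_\beta\cF,\qquad
G(\Phi_\alpha\bullet\Phi_\beta,\Phi_\gamma)
=\partial_\alpha\partial_\beta\partial_\gamma\cF,\notag\\
g(T\Phi_\alpha,\Phi_\beta)=g(\Phi_\alpha,\Phi_\beta)+\sum_{d,n}\frac{Q^d}{n!}
\corr{\Phi_\alpha,t,\dots,t,\frac{\Phi_\beta}{1-qL}}_{0,n+2,d},\notag\\
G(\Phi_\alpha,S(q)\Phi_\beta)=g(T(q^{-1})\Phi_\alpha,\Phi_\beta).\label{eq:S}
\end{gather}

The geometric input to Theorem \ref{thm:main} consists of Theorems
\ref{thm:foundations} and \ref{thm:GT} below. They are also quoted as input in
\cite{IMT}.

\begin{theorem}[{\cite{Givental,Lee}; see \cite[\S2]{Givental-Tonita} for
rationality}]\label{thm:foundations}
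The quantum product is commutative with identity $\Phi_0$, and equals the tensor
product at $Q=0$. The coefficient of each $Q^dt^m$ in $T$ is a rational function
of $q$, regular at $0$ and $\infty$. Moreover
\[
(1-q)\,\partial_\alpha T=T\,\Omega_\alpha,\qquad
\partial_0\cF=\cF+\tfrac12g(t,t).
\]
\end{theorem}

Since $T$ is the identity at $Q=t=0$, it follows that $T|_{Q=0}=e^{t/(1-q)}$.
Setting $q=0$ in the definition of $T$, and using the equation for
$\partial_0\cF$ twice, we get
\begin{equation}\label{eq:GF}
G(\Phi_\alpha,\Phi_\beta)=g(T|_{q=0}\Phi_\alpha,\Phi_\beta),\qquad
\cF=G(1,1)-\chi\bigl(1+t+\tfrac12t\otimes t\bigr).
\end{equation}

\subsection{The $q$-shift operators}

\begin{theorem}[{Givental--Tonita \cite[\S9]{Givental-Tonita}}]\label{thm:GT}
The operators $P_i^{-1}\sigma_i$ preserve the tangent space
$T\bigl(K(X)\otimes\Q[q,q^{-1}][\![Q,t]\!]\bigr)$ to Givental's cone. That is,
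the matrices
\[
A_i=T^{-1}P_i^{-1}\sigma_i(T),\qquad 1\le i\le r,
\]
have entries in $\Q[q,q^{-1}][\![Q,t]\!]$.
\end{theorem}

We need three properties of the $A_i$, observed in \cite[\S2.5]{IMT}.

\begin{lemma}\label{lem:A}
We have $A_i|_{Q=0}=P_i^{-1}$. The coefficient of $Q^dt^m$ in $A_i$ is a
polynomial in $q$ of degree at most $d_i$. The Lax equation \eqref{eq:Lax} holds.
\end{lemma}

\begin{proof}
The first claim holds because $P_i$ commutes with $e^{t/(1-q)}$. The coefficient
of $Q^dt^m$ is a finite sum of terms $q^kh(q)$, with $0\le k\le d_i$ and $h$
regular at $0$ and $\infty$. Being a Laurent polynomial, it is a polynomial of
degree at most $d_i$. Finally, \eqref{eq:Lax} follows by the Leibniz rule from
$(1-q)\partial_\alpha T^{-1}=-\Omega_\alpha T^{-1}$ and
$(1-q)\partial_\alpha\sigma_i(T)=\sigma_i(T)\sigma_i(\Omega_\alpha)$.
\end{proof}

\section{Reconstruction}

\begin{theorem}\label{thm:reconstruction}
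Assume that $K(X)$ is cyclic. Then the entries of $\Omega_\alpha$ are rational
functions over $\Q$ of the entries of the $A_{i,\com}$, and these functions depend
only on $a_1,\dots,a_r$. The matrices $A_i|_{t=0}$ determine $A_i$,
$\Omega_\alpha$, $T$, $G$, $\cF$ and $S$.
\end{theorem}

\begin{proof}
Choose a vector $\xi=\sum_\alpha\xi^\alpha\Phi_\alpha$ and words
$\mu_0,\dots,\mu_N$ in $r$ letters such that the vectors
$\mu_\beta(a_1,\dots,a_r)\xi$ form a basis of $K(X)\otimes\Q(\!(Q)\!)$. Let
$M_\alpha$ be the matrix whose $\beta$-th column is
$\mu_\beta(A_{1,\com},\dots,A_{r,\com})\Phi_\alpha$. By \eqref{eq:Lax} at $q=1$,
the matrices $\Omega_\alpha$ and $A_{i,\com}$ commute. As
$\Omega_\alpha\Phi_0=\Phi_\alpha$, this gives $\Omega_\alpha M_0=M_\alpha$. At
$t=0$ the matrix
$(\sum_\alpha\xi^\alpha\Omega_\alpha)M_0=\sum_\alpha\xi^\alpha M_\alpha$ has the
chosen basis as its columns. So $M_0$ is invertible over
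$\Q(\!(Q)\!)[\![t]\!]$, and
\begin{equation}\label{eq:Omega}
\Omega_\alpha=M_\alpha M_0^{-1}.
\end{equation}
This is the required rational expression. If the $A_i$ are known to order $n$ in
$t$, then \eqref{eq:Omega} gives the $\Omega_\alpha$ to order $n$, and
\eqref{eq:Lax} gives the $A_i$ to order $n+1$.

Expand $T=\sum_dT_dQ^d$ and $A_i=\sum_dA_{i,d}Q^d$. The relation
$P_i^{-1}\sigma_i(T)=TA_i$ reads
\begin{equation}\label{eq:T}
\cL_{i,d_i}(T_d)=\sum_{0\ne d'\le d}T_{d-d'}A_{i,d'},\qquad\text{where}\quad
\cL_{i,n}(Y)=q^nP_i^{-1}Y-YP_i^{-1}.
\end{equation}
Since $P_i$ is unipotent, the only eigenvalue of $\cL_{i,n}$ is $q^n-1$. For
$d\ne0$ choose $i$ with $d_i>0$. Then \eqref{eq:T} determines $T_d$ recursively,
starting from $T_0=e^{t/(1-q)}$. Equations \eqref{eq:GF} and \eqref{eq:S} now give
$G$, $\cF$ and $S$.
\end{proof}

\section{Convergence of Structure Constants}

\begin{theorem}\label{thm:convergence}
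Assume that $K(X)$ is cyclic and that the $A_i|_{t=0}$ converge as power series
in $q$ and $Q$. Then there is a polydisc
$U=\{|Q_j|<\epsilon,\ |t^\alpha|<\epsilon\ \text{for all }j,\alpha\}$ such that
\begin{enumerate}
\item $\cF$, $G$ and the $\Omega_\alpha$ are analytic on $U$;
\item $A_i$ is analytic on $\{(q,Q,t)\in\C\times U:|qQ_i|<\epsilon\}$;
\item $S$ and $T$ are analytic on $\{|q|\ne1\}\times U$.
\end{enumerate}
\end{theorem}

In \S\S\ref{sec:majorants}--\ref{sec:T} we prove this when line bundles generate
$K(X)$, which is the case treated in \cite[\S5.3]{IMT}. The extension to cyclic
$K(X)$ is made in \S\ref{sec:cyclic}.

\subsection{Majorants}\label{sec:majorants}
For series with non-negative coefficients, $u\ll v$ means that each coefficient
of $u$ is at most the corresponding coefficient of $v$.

\begin{lemma}\label{lem:scalar}
Let $u\in\R_{\ge0}[\![x,y]\!]$ and $\phi\in\R_{\ge0}[\![z]\!]$. Assume that
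$u(0,0)=0$, that $u(x,0)$ and $\phi$ converge, and that
$\partial_yu\ll\partial_x(x\,\phi(u))$. Then $u$ converges.
\end{lemma}

\begin{proof}
By the implicit function theorem, the equation $f(s)=u(s,0)+s\,\phi(f(s))$ has a
convergent solution with $f(0)=0$. Solving recursively shows that its
coefficients are non-negative. Put $s=x+y$. We claim that $u\ll f(s)$. This holds
modulo $y$. If it holds modulo $y^n$, then modulo $y^n$ we have
\[
\partial_yu\ll\partial_x\bigl(x\,\phi(u)\bigr)
\ll\partial_x\bigl(s\,\phi(f(s))\bigr)\ll\partial_xf(s)=\partial_yf(s).
\]
Hence the claim holds modulo $y^{n+1}$.
\end{proof}

For a polynomial $p(q)$, or a matrix of polynomials, let $\|p\|$ be the sum of
the absolute values of all coefficients of all entries. This norm is
submultiplicative. Each coefficient of $p$ is a partial sum of coefficients of
$(1-q)p$, so
\begin{equation}\label{eq:division}
\|p\|\le(k+1)\,\|(1-q)p\|\qquad\text{if }\deg p\le k.
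\end{equation}
To a series $F=\sum F_{d,m}(q)Q^dt^m$ with such coefficients we attach
\[
[F]=\sum_{d,m}\|F_{d,m}\|\,x^{|d|}y^{|m|}.
\]
The following rules are immediate:
\begin{equation}\label{eq:rules}
\begin{gathered}
{[F+F']}\ll[F]+[F'],\qquad [FF']\ll[F][F'],\\
[\sigma_i(F)]=[F],\qquad [F|_{q=1}]\ll[F],\qquad
\partial_y[F]=\sum_\alpha[\partial_\alpha F].
\end{gathered}
\end{equation}

\subsection{Convergence of $A_i$ and $\Omega_\alpha$}\label{sec:A}
Put
\[
u=\sum_i[A_i-P_i^{-1}],\qquad \omega=\sum_\alpha[\Omega_\alpha],\qquad
c=\sum_i\|P_i^{-1}\|.
\]
By Lemma \ref{lem:A}, $u(0,0)=0$, and $q^kQ^d$ occurs in $A_i$ only for
$k\le|d|$. The convergence of the $A_i|_{t=0}$ therefore implies that of
$u(x,0)$. The operator $h\mapsto\partial_x(xh)$ multiplies $x^k$ by $k+1$. So the
same degree bound, with \eqref{eq:division} and \eqref{eq:Lax}, gives
\begin{equation}\label{eq:key}
[\partial_\alpha A_i]\ll\partial_x\bigl(x\,[(1-q)\partial_\alpha A_i]\bigr)
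\ll2\,\partial_x\bigl(x\,[A_i][\Omega_\alpha]\bigr).
\end{equation}
Summing over $i$ and $\alpha$, we obtain
$\partial_yu\ll2\,\partial_x(x(c+u)\omega)$.

Suppose that line bundles generate $K(X)$. In $K(X)$ every line bundle is a
Laurent monomial in the unipotent classes $P_i$, and hence a polynomial in the
$P_i^{-1}$. We may thus take $\xi=\Phi_0$ and choose the words $\mu_\beta$ so that
the classes $\mu_\beta(P_1^{-1},\dots,P_r^{-1})$ form a basis of $K(X)$. The
rational function \eqref{eq:Omega} is then regular at
$(P_1^{-1},\dots,P_r^{-1})$. Its Taylor expansion writes $\Omega_\alpha$ as a
convergent series $\sum_IR_{\alpha,I}\zeta^I$ in the entries $\zeta_k$ of the
matrices $A_{i,\com}-P_i^{-1}$. Since $[\zeta_k]\ll u$, we have
$\omega\ll\psi(u)$ for the convergent series
$\psi(z)=\sum_{\alpha,I}\|R_{\alpha,I}\|z^{|I|}$.

Lemma \ref{lem:scalar} with $\phi(z)=2(c+z)\psi(z)$ now shows that $u$ converges.
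Hence so does $\omega$, and the $\Omega_\alpha$ are analytic near the origin. The
value of $A_{i,d,m}$ at $q\in\C$ has norm at most
$\|A_{i,d,m}\|\max(1,|q|)^{d_i}$. This proves part (2) of Theorem
\ref{thm:convergence} for any $\epsilon$ with $u(\epsilon,\epsilon)<\infty$.

\subsection{Convergence of $T$, $G$, $\cF$ and $S$}\label{sec:T}
Here we use only the convergence of $u$. Put $C=1+\max_i\|P_i\|$ and choose
$\rho>0$ with $C\,u(\rho,\rho)\le1$. Fix $0<\theta<1$, and let $Z$ be the set of
$(q,t)$ such that all $|t^\alpha|<\rho$ and either $|q|<\theta$ or
$|q|>\theta^{-1}$.

As $n\to\infty$, the operator $\cL_{i,n}$ tends to $Y\mapsto-YP_i^{-1}$ uniformly
for $|q|<\theta$. Likewise $q^{-n}\cL_{i,n}$ tends to $Y\mapsto P_i^{-1}Y$
uniformly for $|q|>\theta^{-1}$. So the operator norm of
$\max(1,|q|)^n\cL_{i,n}^{-1}$, which is bounded on $Z$ for every $n\ge1$, is at
most $C$ for $n\ge n_0(\theta)$.

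By \eqref{eq:T} and induction, each $T_d$ is holomorphic and bounded on $Z$. Let
$\tau_d=\rho^{|d|}\sup_Z\|T_d(q,t)\|$. If $|d|\ge rn_0$, then $d_i\ge n_0$ for some
$i$, and \eqref{eq:T} gives
\[
\tau_d\le C\sum_{0\ne d'\le d}\tau_{d-d'}\sum_m\|A_{i,d',m}\|\rho^{|d'|+|m|}
\le C\,u(\rho,\rho)\max_{|d''|<|d|}\tau_{d''}\le\max_{|d''|<|d|}\tau_{d''}.
\]
Thus the $\tau_d$ are bounded, and $\sum_dT_dQ^d$ converges uniformly to a bounded
function for $(q,t)\in Z$ and $|Q_j|\le\rho/2$. In particular the sum extends
holomorphically across $q=\infty$. Since $\rho$ does not depend on $\theta$, the
function $T$ is analytic on $\{q\in\C\cup\{\infty\}:|q|\ne1\}\times U$ for
$\epsilon\le\rho/2$.

By \eqref{eq:GF}, $G$ and $\cF$ are analytic on $U$. As $G=g$ at the origin, we
may shrink $U$ so that $G$ is non-degenerate on it. Then \eqref{eq:S} shows that
$S$ is analytic on $\{|q|\ne1\}\times U$. This completes the proof of Theorem
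\ref{thm:main}.\qed

\subsection{The cyclic case}\label{sec:cyclic}
It remains to prove that $u$ and $\omega$ converge when $K(X)$ is only cyclic.
Now $\Delta=\det M_0$ may vanish at the origin, but $\delta=\Delta|_{t=0}$ is a
non-zero convergent series. Let $\gamma Q^\nu$ be its term with lexicographically
smallest exponent. Put $\lambda_j=(|\nu|+1)^{r-j}$ and $\ell=\lambda\cdot\nu$.
Every other exponent $d$ in $\delta$ satisfies $\lambda\cdot d>\ell$. Define
\[
[F]_*=\sum_{d,m}\|F_{d,m}\|\,x^{\lambda\cdot d+2\ell|m|}y^{|m|}.
\]
This series converges if and only if $[F]$ does. The rules \eqref{eq:rules} still
hold, except that now
$\partial_y[F]_*=x^{2\ell}\sum_\alpha[\partial_\alpha F]_*$. Inequality
\eqref{eq:key} also holds, because the exponent of $x$ is at least $|d|$.
Consider the power series
\[
v=x+x^{-\ell}\sum_i\bigl[A_i-A_i|_{t=0}\bigr]_*,\qquad
w=x^\ell\sum_\alpha[\Omega_\alpha]_*.
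\]
We have $v(x,0)=x$. From \eqref{eq:key} and
$x^\ell\partial_xh\ll\partial_x(x^\ell h)$ we get
\begin{equation}\label{eq:v}
\partial_yv=x^\ell\sum_{i,\alpha}[\partial_\alpha A_i]_*
\ll2\,\partial_x\Bigl(x\,w\sum_i[A_i]_*\Bigr).
\end{equation}

Below, $\psi$ denotes a convergent series with non-negative coefficients, which
we enlarge finitely many times. We have $x\ll v$ and
$[A_i-A_i|_{t=0}]_*\ll x^\ell v$, and $[A_i|_{t=0}]_*$ is a convergent series in
$x$. Hence any given polynomial $F$ in the entries of the $A_i$, $A_{i,\com}$ and
$a_i$ satisfies $[F]_*\ll\psi(v)$. The difference $\Delta-\delta$ is a linear
combination of the entries of the $A_{i,\com}-a_i$, with such polynomials as
coefficients. Also $[\delta-\gamma Q^\nu]_*$ is $x^{\ell+1}$ times a convergent
series in $x$. Therefore $[\Delta-\gamma Q^\nu]_*\ll x^\ell v\,\psi(v)$. Write
\eqref{eq:Omega} as
\[
\gamma Q^\nu\,\Omega_\alpha=M_\alpha\adj(M_0)-(\Delta-\gamma Q^\nu)\,\Omega_\alpha .
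\]
It follows that $w\ll\psi(v)+v\,\psi(v)\,w$. Since $v(0,0)=0$, iteration gives
$w\ll\psi(v)/(1-v\,\psi(v))$. By \eqref{eq:v}, Lemma \ref{lem:scalar} applies to
$v$ with $\phi(z)=2\psi(z)^2/(1-z\psi(z))$. So $v$ and $w$ converge, and hence so
do $u$ and $\omega$. This proves Theorems \ref{thm:convergence} and
\ref{thm:cyclic}.\qed

\section{Polynomiality in Fixed Degree}\label{sec:polynomiality}

In this section $X$ is arbitrary. Choose the basis so that $\Phi_1,\dots,\Phi_N$
have rank zero, $c_1(\Phi_1),\dots,c_1(\Phi_r)$ are nef integral classes, and
$c_1(\Phi_\alpha)=0$ for $\alpha>r$.

\begin{theorem}
For fixed $E_1,\dots,E_n\in K(X)$, integers $k_1,\dots,k_n\ge0$ and a curve class
$d$, the series
\[
H(t)=\sum_{l\ge0}\frac1{l!}
\corr{E_1L^{k_1},\dots,E_nL^{k_n},t,\dots,t}_{0,n+l,d}
\]
is a polynomial in $t^0,\dots,t^N$ and $e^{t^0},\dots,e^{t^r}$.
\end{theorem}

As in \cite{Lee,IMT}, tautological classes are taken in topological $K$-theory.
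Let $\pi\colon X_{0,k+1,d}\to X_{0,k,d}$ be the universal curve, with sections
$D_j$, and put $\kappa(E)=\pi_*\ev_{k+1}^*E$. We use three standard facts.
\begin{itemize}
\item[(a)] $\pi^*\cO^{\vir}=\cO^{\vir}$ and $L_j=\pi^*L_j\otimes\cO(D_j)$, and the
normal bundle of $D_j\cong X_{0,k,d}$ is $L_j^{-1}$ \cite[\S\S3.4, 4.4]{Lee}.
\item[(b)] $\pi^*\kappa(E)=\kappa(E)$. This follows by base change, since the
contraction of the universal curve over $X_{0,k+1,d}$ onto the pull-back of the
one over $X_{0,k,d}$ pushes $\cO$ forward to $\cO$.
\item[(c)] Let $\mathcal M=X_{0,n,d}$, with inertia stack $I\mathcal M$. By the
virtual Kawasaki formula \cite{Tonita}, $\chi(\mathcal M,\cO^{\vir}\otimes V)$ is
a linear function of $\ch\Tr V\in H^{\rm even}(I\mathcal M;\C)$. The map $\ch\Tr$
is a ring homomorphism. Its degree-zero part at a stable map with automorphism
$h$ is the trace of $h$ on the fibre of $V$.
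\end{itemize}

\begin{proof}
We may assume $n\ge3$. Indeed, the third derivatives of $H$ are series of the
same kind with $n+3$ fixed insertions, and polynomials in $t^\alpha$ and
$e^{t^i}$ can be integrated one variable at a time.

The calculation that proves the string equation applies to any primary
insertion. By (a),
\[
\pi_*\Bigl(\ev_{k+1}^*t\cdot\prod_{j=1}^nL_j^{k_j}\Bigr)
=\Bigl(\kappa(t)+\sum_{j=1}^n\ev_j^*t\sum_{b=1}^{k_j}L_j^{-b}\Bigr)
\prod_{j=1}^nL_j^{k_j}.
\]
So forgetting a point that carries $t$ multiplies the generating series
$\prod_j(1-q_jL_j)^{-1}$ by $\kappa(t)+\sum_j\frac{q_j}{1-q_j}\ev_j^*t$. By (b)
this class is compatible with $\pi^*$, and we can forget all such points in turn.
Thus $H(t)$ is the coefficient of $q_1^{k_1}\cdots q_n^{k_n}$ in
\begin{equation}\label{eq:exp}
\chi\Bigl(\mathcal M,\ \cO^{\vir}\otimes e^{\kappa(t)}\otimes
\prod_{j=1}^n\frac{\ev_j^*\bigl(E_j\,e^{q_jt/(1-q_j)}\bigr)}{1-q_jL_j}\Bigr).
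\end{equation}
The corresponding coefficient of the product over $j$ is polynomial in $t$. On
each of the finitely many components of $I\mathcal M$, the positive-degree part
of $\ch\Tr\kappa(t)$ is nilpotent. By (c), it suffices to show that the
degree-zero part is $t^0+\sum_{i=1}^rn_it^i$ with integers $n_i\ge0$.

Let $h$ be an automorphism of a stable map $f\colon\Sigma\to X$, and let $\Sigma'$
be the union of the components that $h$ fixes pointwise. The restriction of a
class $E$ to $f(\Sigma)$ is $\rk E+\sum_B\corr{c_1(E),B}[\cO_{x_B}]$, where $B$
runs over the irreducible curves in $f(\Sigma)$ and $x_B\in B$ is a general point.
The trace of $h$ on $H^*(\Sigma,\cO)=\C$ is $1$. Its trace on the functions on
$f^{-1}(x_B)$ is the number of fixed points, which is the degree of $\Sigma'$ over
$B$. So the trace of $h$ on the fibre of $\kappa(t)$ is
$t^0+\sum_{i=1}^r\corr{c_1(\Phi_i),f_*[\Sigma']}t^i$, as required.
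\end{proof}

\begin{remark}
Formula \eqref{eq:exp} holds for every $n\ge0$ when $d\ne0$. For lines in
$\C\Proj^2$ and $n=0$, the space $\mathcal M$ is the dual plane. The map $\kappa$
sends the class $\Phi_1$ of a line to $1$, and the class $\Phi_2$ of a point to
the class of a line. Hence
$H(a\Phi_1+b\Phi_2)=e^a(1+b+\frac12b^2)$, in agreement with \cite[\S4.3]{IMT}.
\end{remark}

\end{document}
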